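\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lgrthm}[proposition]{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathrm{loc}}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\sgn}{sgn}

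\title{Global BV bounds and well-posedness for multi-lane traffic flow with routing on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the global well-posedness of a multi-lane traffic model in which drivers change lane according to their destinations. The network is an arbitrary finite graph, the speed laws and the number of lanes may jump, and the data are large, of bounded variation, and away from vacuum except where a lane begins. Existence rests on a total variation bound that holds up to a resonant discontinuity of a uniformly concave flux. This bound is new already for a single conservation law, for which it was believed to be false. The solution is $\Lp1$-Lipschitz stable, and unique among all bounded entropy solutions. An example shows that uniqueness can fail for H\"older continuous data of any exponent less than one.

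\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35B65, 35R02, 76A30.

\medskip
\noindent\textit{Keywords:} multi-lane traffic flow on networks; source--destination model; discontinuous flux; total variation; Godunov scheme; well-posedness.
\end{abstract}

\section{Introduction}

The Lighthill--Whitham--Richards model~\cite{LW,Ri} describes the traffic on one road by a scalar conservation law. On a network it has to be completed by rules at the nodes and by equations transporting the drivers' destinations. If the nodes are described by Riemann solvers, the resulting Cauchy problem can be ill posed even for data of small total variation~\cite{BY}. Well-posedness is known when the nodes contain buffers~\cite{BN}, or when every node has one incoming road and the traffic is not congested~\cite{DMS}.

Goatin and Rossi~\cite{GR} proposed to resolve the nodes lane by lane. They start from the multi-lane model of~\cite{HR}, see also~\cite{CC}, and let the speed laws and the number of lanes jump at a point. Their analysis leaves two questions open. First, all drivers behave alike: routing preferences, which are needed wherever roads diverge, are explicitly set aside in~\cite[\S~3]{GR}. Second, their total variation estimate, like that of~\cite{BGKT}, degenerates at the discontinuity.

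The two questions are linked. With several destinations each lane carries a system of Keyfitz--Kranzer type (see~\cite{CFR} for an existence result for a related $2\times2$ system with discontinuous flux). The $\Lp1$-contraction is lost and, as we shall see, uniqueness depends on a $\BV$ bound. For a single equation such a bound is known at non-resonant interfaces and when the two capacities are equal~\cite{ADGV,AT,G15}. At a bottleneck, for general data, the available estimates concern the flux~\cite{AT} or fractional variations~\cite{GJP}, and it has been accepted since~\cite{ADGV,G15} that the total variation can blow up. In this paper we show that it does not when the fluxes are uniformly concave, and we use this to solve the problem with routing.

\medskip
We first consider one node, at $x=0$. There are $M$ lanes; those in $\M_\ell$ are active for $x<0$ and those in $\M_r$ for $x>0$, with $\M_\ell\cup\M_r=\{1,\dots,M\}$. The drivers are divided into $K$ populations, for instance by destination. Let $u_j^\alpha$ be the density of population $\alpha$ on lane $j$, and
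\[
 u_j=(u_j^1,\dots,u_j^K)\in\Sigma=\{w\in[0,1]^K:\ |w|\le1\},\qquad \rho_j=|u_j|,\qquad \bu=(u_1,\dots,u_M),
\]
where $|\cdot|$ is the sum of the absolute values of the components. The Cauchy problem reads
\begin{equation}\label{eq:model}
 \left\{\begin{array}{l}
 \partial_t u_j+\partial_x\bigl(u_j\,v_j(x,\rho_j)\bigr)=G_j(x,\bu),\\[2pt]
 u_j(0,x)=u_{o,j}(x),
 \end{array}\right.\qquad j=1,\dots,M,
\end{equation}
with $v_j(x,\cdot)=v_{\ell,j}$ for $x<0$ and $v_j(x,\cdot)=v_{r,j}$ for $x>0$. We set $f_j(x,\rho)=\rho\,v_j(x,\rho)$, $f_{d,j}(\rho)=\rho\,v_{d,j}(\rho)$ for $d=\ell,r$, and $g_j=\sum_\alpha G_j^\alpha$. A lane $j\notin\M_\ell$ is called \emph{new}. Following~\cite{GR}, a new lane is continued by an empty fictive lane on $x<0$, and a lane $j\notin\M_r$ by a jammed one on $x>0$, where we take $u^\alpha_{o,j}=1/K$. On a fictive part $G_j=0$, and the speed law is that of the active part. We assume the following.
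\begin{description}
\item[(V)] Each $f_{d,j}\in\Ck2([0,1])$ is concave, vanishes at $0$ and $1$, and has a unique maximum point $\rho^*_{d,j}$. For each $j$, either\\
\textbf{(a)} $f''_{\ell,j}<0$ and $f''_{r,j}<0$ on $[0,1]$, or\\
\textbf{(b)} $f_{\ell,j}=f_{r,j}\circ\zeta$ for an increasing $\Ck2$ diffeomorphism $\zeta$ of $[0,1]$.
\item[(G)] There are constants $\Gamma,L\ge1$ and a bounded non decreasing function $\omega$ such that, on $\R\times\Sigma^M$,
\[
 |G|\le\Gamma,\qquad |G(x,\bu)-G(y,\bw)|\le|\omega(x)-\omega(y)|+L\,|\bu-\bw|.
\]
Moreover, $G_j^\alpha\ge0$ if $u_j^\alpha=0$, and $g_j\le0$ if $\rho_j=1$.
\end{description}
The typical source term is
\begin{equation}\label{eq:source}
 G_j^\alpha=\sum_k\bigl(a^\alpha_{kj}\,u_k^\alpha-a^\alpha_{jk}\,u_j^\alpha\bigr),\qquad
 a^\alpha_{kj}=e_{kj}(x)\,(v_j-v_k)^++b^\alpha_{kj}(x)\,(1-\rho_j),
\end{equation}
with non negative $e_{kj},b_{kj}^\alpha\in\BV(\R)$. The first part of the rate describes lane changes made to gain speed, the second those made to follow a route. The model of~\cite{GR} corresponds to $K=1$ and $b=0$, with $e_{kj}=1$ between communicating lanes and $e_{kj}=0$ otherwise.

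When $K\ge2$ we have to control the vacuum, which is unavoidable where a lane begins. We ask that a new lane has a free-flow regime, however short, and that it is actually entered.
\begin{description}
\item[(N)] There are $\rho_f,x_f\in\,]0,1[$ and sets $\PP_1,\dots,\PP_M\subset\{1,\dots,K\}$ such that every new lane $j$ has the following properties. Its speed is a constant $V_j$ for $\rho\in[0,\rho_f]$, and $\PP_j\ne\emptyset$. For each $\alpha\in\PP_j$ there is $k\in\M_\ell\cap\M_r$ with $\alpha\in\PP_k$ and
\[
 \inf\bigl\{G_j^\alpha(x,\bu):\ 0<x<x_f,\ u_j=0,\ u_k^\alpha\ge c\bigr\}>0\qquad\text{for all }c\in\,]0,1].
\]
\end{description}
Thus $\PP_j$ lists populations that are always present on lane $j$. For $\lambda\ge1$, let $\DD_\lambda$ be the set of measurable $\bu:\R\to\Sigma^M$ such that, almost everywhere,
\begin{equation}\label{eq:D}
 \begin{array}{llll}
 \rho_j\ge1/\lambda, & u_j^\alpha\ge1/\lambda &\text{ for }\alpha\in\PP_j, &\text{ if } j\in\M_\ell,\\[2pt]
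 \rho_j(x)\le\lambda\,x^+,\quad & u_j^\alpha(x)\ge\min\{x^+,1\}/\lambda &\text{ for }\alpha\in\PP_j, &\text{ if } j\notin\M_\ell.
 \end{array}
\end{equation}
Without new lanes we may take all $\PP_j$ empty. Then \textbf{(N)} is void, and~\eqref{eq:D} only bounds the total densities from below. \emph{When $K=1$ we do not assume \textbf{(N)}, and $\DD_\lambda$ denotes the set of all measurable maps $\R\to[0,1]^M$.}

At $x=0$ we impose the coupling that is built into the numerical flux of~\cite{AJV,GR}, that is, the optimal entropy condition of~\cite{AMV}. It is expressed by the demand and supply functions
\[
 D_{d,j}(\rho)=f_{d,j}\bigl(\min\{\rho,\rho^*_{d,j}\}\bigr)\quad(\rho\ge0),\qquad
 S_{d,j}(\rho)=f_{d,j}\bigl(\max\{\rho,\rho^*_{d,j}\}\bigr)\quad(\rho\le1).
\]

\begin{definition}\label{def:sol}
Let $g\in\Lp\infty([0,T]\times\R)$. A map $\rho\in\Ck0([0,T];\Lloc(\R;[0,1]))$ is an \emph{entropy solution on lane $j$ with source $g$} if
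\begin{enumerate}
\item $\partial_t\rho+\partial_xf_j(x,\rho)=g$ in the sense of distributions on $]0,T[\,\times\R$;
\item for all $c\in[0,1]$, in the sense of distributions on $]0,T[\,\times(\R\setminus\{0\})$,
\[
 \partial_t|\rho-c|+\partial_x\bigl[\sgn(\rho-c)\,(f_j(x,\rho)-f_j(x,c))\bigr]\le\sgn(\rho-c)\,g;
\]
\item $\rho$ has strong traces $\rho^\pm$ at $x=0\pm$ and, for a.e.~$t$,
\begin{equation}\label{eq:interface}
 f_{\ell,j}(\rho^-)=f_{r,j}(\rho^+)=\min\{D_{\ell,j}(\rho^-),\,S_{r,j}(\rho^+)\}.
\end{equation}
\end{enumerate}
A map $\bu\in\Ck0([0,T];\Lloc(\R;\Sigma^M))$ is a \emph{weak entropy solution} to~\eqref{eq:model} if it is a distributional solution, $\bu(0)=\bu_o$, and each $\rho_j$ is an entropy solution on lane $j$ with source $g_j(x,\bu)$.
\end{definition}

The existence of the traces is no restriction, see~\cite{Pa07}.

Section~\ref{sec:wp} contains the main results. Theorem~\ref{thm:ex} provides, for every datum in $\DD_\lambda\cap\BV$, a global solution whose total variation is bounded on the whole line. Its scalar case, and the conflict with~\cite{G15}, are discussed in Corollary~\ref{cor:scalar} and Remark~\ref{rem:blow}. Theorem~\ref{thm:stab} gives stability and uniqueness. In Section~\ref{sec:net} we pass to arbitrary networks, describe junctions with routing, and show that uniqueness is lost below $\BV$. General data with vacuum are not covered when $K\ge2$.

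\section{Well-posedness}\label{sec:wp}

Fix $T>0$ and let $V=\max_{d,j}\|f'_{d,j}\|_{\Lp\infty}$. By concavity, the speeds are non increasing with values in $[0,V]$. By \textbf{(V)} and \textbf{(G)},
\begin{equation}\label{eq:basic}
 D_{d,j}(\rho)\le V\rho,\qquad S_{d,j}(\rho)\le V(1-\rho),\qquad G_j^\alpha\ge-L\,u_j^\alpha,\qquad g_j\le L\,(1-\rho_j).
\end{equation}
Unless otherwise stated, $C$ and $c$ denote positive constants depending only on the model, on $T$ and on $\lambda$.

Let $h\in\,]0,1]$ be the mesh width. For $i\in\Z$, cell $i$ has centre $x_i=(i+\frac12)h$ and right endpoint $y_i=(i+1)h$, so that the discontinuity lies at $y_{-1}=0$. When a lane is fixed we drop its index. We then write $f_i$ for the flux function of cell $i$, and $D_i$, $S_i$ for the demand and the supply of that cell evaluated at $\rho_i$. We use the semi-discrete Godunov scheme, with upwinding for the populations.

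\begin{lgrthm}\label{alg}
On each lane, let $u_i(0)$ be the average of the datum over cell $i$, and solve
\begin{equation}\label{eq:scheme}
 \dot u_i=\frac{F_{i-1/2}\,\theta_{i-1}-F_{i+1/2}\,\theta_i}{h}+G_i,\qquad F_{i+1/2}=\min\{D_i,S_{i+1}\},\qquad\theta_i=\frac{u_i}{\rho_i}.
\end{equation}
Here $G_i=G_j(x_i,\bu_i)$ and $F_{i+1/2}\,\theta_i=0$ if $\rho_i=0$. Set $\bu_h(t,x)=\bu_i(t)$ for $x$ in cell $i$.
\end{lgrthm}

The total density and, away from vacuum, the composition $\theta$ satisfy
\begin{align}
 \dot\rho_i&=\frac{F_{i-1/2}-F_{i+1/2}}{h}+g_i,\label{eq:rho}\\
 \dot\theta_i&=-\beta_i\,(\theta_i-\theta_{i-1})+H_i,\qquad \beta_i=\frac{F_{i-1/2}}{h\,\rho_i}\ge0,\qquad H_i=\frac{G_i-g_i\,\theta_i}{\rho_i}.\label{eq:theta}
\end{align}

\subsection{Positivity and distance from vacuum}

\begin{lemma}\label{lem:pos}
Let $\bu_o\in\BV(\R;\Sigma^M)$. Then~\eqref{eq:scheme} has a unique global solution with values in $\Sigma^M$. For fixed $h$, its total variation is bounded on $[0,T]$.
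\end{lemma}

\begin{proof}
Since $F_{i+1/2}\le V\rho_i$ and $\rho\,|\theta-\tilde\theta|\le2|u-\tilde u|$, the flux $F_{i+1/2}\,\theta_i$ is a Lipschitz function of $(u_i,u_{i+1})$. Hence the right hand side of~\eqref{eq:scheme} is Lipschitz on the closed convex subset $(\Sigma^M)^\Z$ of $\ell^\infty$, and its total variation is at most $C_h(1+\tv(\bu_h))$. By~\eqref{eq:basic}, an explicit Euler step of length at most $(V/h+L)^{-1}$ preserves the inequalities $u_i^\alpha\ge0$ and $\rho_i\le1$. The statement follows from the convergence of the Euler polygons.
\end{proof}

We shall use the following consequence of Gronwall's lemma, for uniformly bounded Lipschitz functions $\xi_i(t)$:
\begin{equation}\label{eq:max}
 \text{if $\xi_i(0)\le0$, and $\dot\xi_i\le C_h\sup\nolimits_k\xi_k^+$ a.e.~on $\{\xi_i>0\}$, for all $i$, then all $\xi_i\le0$.}
\end{equation}
For instance, \eqref{eq:max} shows that the fictive parts of the lanes stay empty, respectively jammed.

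\begin{lemma}\label{lem:vac}
Let $K\ge2$ and $\bu_o\in\DD_\lambda\cap\BV$. There are $c,\bar x>0$, depending only on the model, $T$ and $\lambda$, such that for $h\le\bar x$ and $t\le T$
\[
 \rho_{j,i}\ge c\quad\text{if $j\in\M_\ell$ or $x_i\ge\bar x$},\qquad\qquad
 \rho_{j,i}\le\rho_f\quad\text{if $j\notin\M_\ell$ and $x_i\le3\bar x$}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: lanes in $\M_\ell$.} Let $\varphi(t)=\varphi_0e^{-Lt}$, with $\varphi_0=\frac12\min_dD_{d,j}(1/\lambda)$, and $\xi_i=\varphi-D_i$. If $\xi_i>0$, then $S_i=\max f_i\ge\varphi$, so that $F_{i-1/2}\ge\varphi-\xi_{i-1}^+$, while $F_{i+1/2}\le\varphi$. Hence $\dot\rho_i\ge-\xi_{i-1}^+/h-L\rho_i$. Since $0\le\rho_if_i'(\rho_i)\le D_i\le\varphi$, we get $\dot\xi_i\le V\xi_{i-1}^+/h$. By~\eqref{eq:max}, $\rho_i\ge\varphi/V$.

It follows that $H_i^\alpha\ge-C\theta_i^\alpha$. For $\alpha\in\PP_j$, \eqref{eq:theta} and~\eqref{eq:max} with $\xi_i=e^{-Ct}/\lambda-\theta_i^\alpha$ then give $u_i^\alpha\ge c$. By \textbf{(N)} and \textbf{(G)}, there is $\gamma>0$ such that on every new lane $j$
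\begin{equation}\label{eq:feed}
 g_j\ge\gamma-L\rho_j\quad\text{and}\quad G_j^\alpha\ge\gamma-L\rho_j\qquad\text{for }0<x<x_f,\ \alpha\in\PP_j.
\end{equation}

\emph{Step 2: upper bound on a new lane.} Let $\mu=\max\{\lambda,\Gamma/V_j\}$ and let $N$ be the largest index with $\mu y_N\le\rho_f/2$. Set $t_N=0$ and $t_{i-1}=t_i+\rho_f/(4\mu V(i+1))$ for $1\le i\le N$. We show by downward induction on $i$ that
\[
 \rho_k(t)\le\mu\,y_k\qquad\text{for }0\le k\le i,\quad t\le t_i.
\]
This holds for $i=N$. Assume it for some $i\ge1$ and let $t\in[t_i,t_{i-1}]$. As long as $\rho_0,\dots,\rho_i\le\rho_f$, we have $F_{k+1/2}=V_j\rho_k$ for $k<i$. Thus $\dot\rho_k\le V_j(\rho_{k-1}-\rho_k)/h+\Gamma$, and the bounds $\rho_k\le\mu y_k$, $0\le k<i$, persist. Moreover $\dot\rho_i\le\mu V(i+1)$, so that $\rho_i\le3\rho_f/4$. Hence the level $\rho_f$ is not reached, and the induction is complete.

Now $t_i\ge c\log\frac{N+2}{i+2}$ and $(N+2)h>\rho_f/(2\mu)$. Therefore, if $\bar x$ is small and $h\le\bar x$, we have $\rho_i\le\mu y_i\le\rho_f$ on $[0,T]$ whenever $0<x_i\le3\bar x$.

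\emph{Step 3: lower bound on a new lane.} Decrease $\bar x$ so that~\eqref{eq:feed} gives $g_i\ge\gamma/2$ for $0<x_i\le2\bar x$. In these cells $\dot\rho_i\ge V_j(\rho_{i-1}-\rho_i)/h+\gamma/2$, whence $\rho_i\ge\min\{1/(2\lambda),\gamma/(2V)\}\,y_i$. For the cells with $x_i>2\bar x$, repeat the first part of Step~1, with $\varphi_0$ so small that $\xi_i\le0$ holds initially in these cells and at all times in the cell preceding them.
\end{proof}

\subsection{Spatial BV bound on one lane}

The next estimate is the core of the existence proof. It suffices to bound the rarefaction waves, that is, the downward jumps of $\rho$. Measured in density, they can be amplified by an arbitrarily large factor when they cross $x=0$. Measured in flux they are not amplified, and we show that they obey an Oleinik type decay estimate \emph{through} the interface. This controls the boundary terms in a second, localised, Oleinik estimate on the sets $r\le|x|\le2r$, and the result is summable over dyadic $r$. For discrete Oleinik estimates without interface we refer to~\cite{BO}.

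\begin{proposition}\label{prop:key}
Consider a lane satisfying \textbf{(V)}. Let $\rho_i(t)\in[0,1]$ solve~\eqref{eq:rho}, with continuous $g_i$ such that $|g_i|\le\Gamma$. There are $\tau_0\in\,]0,1]$ and $C$, depending only on the two fluxes and on $\Gamma$, such that for all $t\in\,]0,\tau_0]$ and $\varepsilon\in\,]0,1]$
\begin{equation}\label{eq:key}
 \tv(\rho(t))\le C\,\varepsilon^{1/6}B+\frac C\varepsilon\,\bigl(1+\tv(\rho(0))+t\,B\bigr),
\end{equation}
where $B=1+\sup_{s\le t}\bigl(\tv(\rho(s))+\tv(g(s))\bigr)$.
\end{proposition}

\begin{proof}
We may assume $B<\infty$, which justifies the summations below. Differential inequalities are meant for a.e.~time $s\in[0,t]$. Recall that the derivative of a Lipschitz function vanishes a.e.~on each level set.

In case \textbf{(b)}, set $z_i=\zeta(\rho_i)$ and $b_i=\zeta'(\rho_i)$ for $i<0$, and $z_i=\rho_i$ and $b_i=1$ for $i\ge0$. Then $F_{i+1/2}=\min\{D_r(z_i),S_r(z_{i+1})\}$ for every $i$. By the monotonicity of this flux,
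\[
 \dot z_i=A_i^-(z_{i-1}-z_i)+A_i^+(z_{i+1}-z_i)+b_i\,g_i
\]
with bounded $A_i^\pm\ge0$. Hence $\frac{d}{ds}\tv(z)\le\tv(b\,g)\le CB$, which implies~\eqref{eq:key}.

We turn to case \textbf{(a)}. Let $f_\ell'',f_r''\le-\kappa<0$ and $\tau_0=\min\{1,V/(\kappa\Gamma)\}$. For all $i\in\Z$ define
\begin{gather*}
 p_i=(\rho_i-\rho_{i+1})^+,\qquad m_i=\bigl(F_{i+1/2}-f_{i+1}(\rho_{i+1})\bigr)^+,\qquad n_i=\bigl(F_{i+1/2}-f_i(\rho_i)\bigr)^+,\\
 a_i=\bigl(f_i'(\rho_i)\bigr)^+,\qquad J_i=a_{i+1}\,m_i/h.
\end{gather*}
Thus $m_i,n_i\in[0,V]$ measure in flux the rarefactions moving from $y_i$ to the right and to the left. For $i\ne-1$ the cells $i$ and $i+1$ have the same flux function, and
\begin{equation}\label{eq:mn}
 m_i=(D_i-D_{i+1})^+\le a_{i+1}\,p_i,\qquad n_i=(S_{i+1}-S_i)^+\le V p_i.
\end{equation}
The transformation $\rho_i\mapsto1-\rho_{-1-i}$, with fluxes $f_d(1-\cdot)$ and the two sides exchanged, preserves the form of~\eqref{eq:rho} and turns $n_{-2-i}$ into $m_i$. Every estimate for $m$ therefore holds also for $n$.

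\smallskip
\emph{Step 1: transport through the interface.} We claim that, for all $i\in\Z$,
\begin{equation}\label{eq:m}
 \dot m_i\le J_{i-1}-J_i+e_i,\qquad\text{with }e_i\ge0,\quad\sum\nolimits_ie_i\le CB.
\end{equation}
This is clear where $m_i=0$. Where $m_i>0$, the density $\rho_{i+1}$ is below the critical one, so that
\[
 F_{i+1/2}=\min\{D_i,\max f_{i+1}\},\qquad m_i=F_{i+1/2}-D_{i+1}.
\]
Since $F_{i+3/2}\le D_{i+1}$,
\begin{equation}\label{eq:up}
 \dot\rho_{i+1}\ge m_i/h+g_{i+1},\qquad\text{hence}\qquad \dot D_{i+1}\ge J_i+a_{i+1}\,g_{i+1}.
\end{equation}
If $F_{i+1/2}=D_i$ and $a_i>0$, then $F_{i+1/2}=f_i(\rho_i)$ and $\dot\rho_i\le m_{i-1}/h+g_i$. So, whenever $F_{i+1/2}=D_i$,
\[
 \dot D_i=a_i\,\dot\rho_i\le J_{i-1}+a_i\,g_i.
\]
For $i\ne-1$ we do have $F_{i+1/2}=D_i$, and~\eqref{eq:m} holds with $e_i=|a_ig_i-a_{i+1}g_{i+1}|$. For $i=-1$, at a.e.~time either $F_{-1/2}=D_{-1}$ and $\dot F_{-1/2}=\dot D_{-1}$, or $\dot F_{-1/2}=0$. In both cases~\eqref{eq:m} holds with $e_{-1}=2V\Gamma$. This proves the claim. Summing over $i$, we obtain
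\begin{equation}\label{eq:mtot}
 \sum\nolimits_i(m_i+n_i)(s)\le C\bigl(1+\tv(\rho(0))+tB\bigr)\qquad\text{for }s\le t.
\end{equation}

\emph{Step 2: decay through the interface.} Fix $s_0\in[0,t[$. For $s\in\,]s_0,t]$ let
\[
 \Lambda(s)=\frac{2V^2}{\kappa\,(s-s_0)}\ge2V\Gamma,\qquad E_i=\Bigl(m_i-\frac{h\,\Lambda}{a_{i+1}}\Bigr)^+,
\]
with $E_i=0$ if $a_{i+1}=0$. Since $E_i=0$ whenever $a_{i+1}\le h\Lambda/V$, the function $E_i$ is Lipschitz and vanishes for $s$ close to $s_0$. Moreover, $E_i>0$ if and only if $J_i>\Lambda$. In that case $m_i/h>\Lambda/V$, and~\eqref{eq:up} gives $\dot\rho_{i+1}\ge\Lambda/(2V)$. Hence $\dot a_{i+1}\le-\kappa\Lambda/(2V)$ and
\[
 \frac d{ds}\,\frac{\Lambda}{a_{i+1}}\ge\frac1{a_{i+1}}\Bigl(\dot\Lambda+\frac{\kappa\,\Lambda^2}{2V^2}\Bigr)=0.
\]
By~\eqref{eq:m}, whether $E_i$ is positive or not,
\[
 \dot E_i\le(J_{i-1}-\Lambda)^+-(J_i-\Lambda)^++e_i.
\]
Therefore $\sum_iE_i(s)\le CB\,(s-s_0)$. For $i\ne-1$ and $m_i>0$, by~\eqref{eq:mn},
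\[
 m_i=E_i+\min\Bigl\{m_i,\frac{h\Lambda}{a_{i+1}}\Bigr\}\le E_i+\Bigl(\frac{h\Lambda\,m_i}{a_{i+1}}\Bigr)^{1/2}\le E_i+(h\,\Lambda\,p_i)^{1/2}.
\]
Let $0<r\le t$. At most $6r/h$ indices satisfy $0<|y_i|\le3r$. By the Cauchy--Schwarz inequality, the sum of $m_i(s)$ over them is at most $CB(s-s_0)+(6\,r\Lambda B)^{1/2}$. For $s\ge t/2$ we may choose $s-s_0=\frac12r^{1/3}t^{2/3}$. Since $t\le1$, we find
\begin{equation}\label{eq:morrey}
 \sum_{0<|y_i|\le3r}(m_i+n_i)(s)\le CB\,(r/t)^{1/3}\qquad\text{for }s\in[t/2,t].
\end{equation}

\emph{Step 3: decay away from the interface.} Let $i\ne-1$. If $p_i>0$, then $F_{i+1/2}$ is the maximum of $f=f_i$ on $[\rho_{i+1},\rho_i]$, so that
\[
 F_{i+1/2}=f(\rho_i)+n_i=f(\rho_{i+1})+m_i.
\]
Also $F_{i-1/2}\le f(\rho_i)+m_{i-1}$ and $F_{i+3/2}\le f(\rho_{i+1})+n_{i+1}$. If $p_i=0$, then $m_i=n_i=0$. In both cases
\begin{equation}\label{eq:p}
 \dot p_i\le\frac{m_{i-1}-m_i+n_{i+1}-n_i}{h}+|g_i-g_{i+1}|.
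\end{equation}
Fix again $s_0\in[0,t[$ and let $\nu(s)=8h/(\kappa(s-s_0))$. Denote by $D$, $S$, $\rho^*$ the demand, the supply and the critical density on the side of $y_i$, and set
\[
 \hat p_i=(p_i-\nu)^+,\quad \hat m_i=\bigl(D(\rho_i)-D(\rho_{i+1}+\nu)\bigr)^+\le m_i,\quad \hat n_i=\bigl(S(\rho_{i+1})-S(\rho_i-\nu)\bigr)^+\le n_i.
\]
We claim that, for $|y_i|>h$,
\begin{equation}\label{eq:phat}
 \frac{d\hat p_i}{ds}\le\frac{\hat m_{i-1}-\hat m_i+\hat n_{i+1}-\hat n_i}{h}+|g_i-g_{i+1}|.
\end{equation}
If $\hat p_i=0$, then $\hat m_i=\hat n_i=0$ and there is nothing to prove. If $\hat p_i>0$, by~\eqref{eq:mn}
\begin{align*}
 m_{i-1}&\le\hat m_{i-1}+D(\rho_i+\nu)-D(\rho_i), & m_i&=\hat m_i+D(\rho_{i+1}+\nu)-D(\rho_{i+1}),\\
 n_{i+1}&\le\hat n_{i+1}+S(\rho_{i+1}-\nu)-S(\rho_{i+1}), & n_i&=\hat n_i+S(\rho_i-\nu)-S(\rho_i).
\end{align*}
Hence the numerator in~\eqref{eq:p} is at most the numerator in~\eqref{eq:phat} minus
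\[
 R=\int_0^\nu\bigl[D'(\rho_{i+1}+z)-D'(\rho_i+z)\bigr]dz+\int_0^\nu\bigl[S'(\rho_{i+1}-z)-S'(\rho_i-z)\bigr]dz.
\]
Both integrands are non negative, because $D$ and $S$ are concave. If $\rho^*\ge\rho_{i+1}+\nu/2$, the first one is at least $\kappa(\nu/2-z)$ for $z\le\nu/2$. Otherwise $\rho^*\le\rho_i-\nu/2$, and the same holds for the second one. Thus $R/h\ge\kappa\nu^2/(8h)=-\dot\nu$, which proves~\eqref{eq:phat}.

\smallskip
\emph{Step 4: summation.} Let $2h\le r\le t$. Let $\phi:\R\to[0,1]$ be $(2/r)$-Lipschitz, equal to $1$ for $r\le|y|\le2r$, and equal to $0$ for $|y|\le r/2$ and for $|y|\ge5r/2$. Take $s_0=t-\delta$, with $\delta=\frac12r^{5/6}t^{1/6}\le t/2$. Multiply~\eqref{eq:phat} by $\phi(y_i)$, sum by parts, and integrate in time, noting that $\hat p_i=0$ for $s$ close to $s_0$. Using $p_i\le\hat p_i+\nu$ and~\eqref{eq:morrey}, we get
\[
 \sum_{r\le|y_i|\le2r}p_i(t)\le C\,\frac r\delta+\delta B+C\,\frac\delta r\,B\Bigl(\frac rt\Bigr)^{1/3}\le CB\Bigl(\frac rt\Bigr)^{1/6}.
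\]
Sum over those $r=2^{-q}\varepsilon t$, $q\ge1$, that are at least $2h$. This covers all indices with $4h\le|y_i|\le\varepsilon t$. Only seven indices satisfy $|y_i|<4h$, so
\begin{equation}\label{eq:near}
 \sum_{|y_i|\le\varepsilon t}p_i(t)\le7+C\,\varepsilon^{1/6}B.
\end{equation}
Next multiply~\eqref{eq:p} by $\min\{1,|y_i|/(\varepsilon t)\}$, which vanishes for $i=-1$. Summing by parts and integrating over $[0,t]$ yields
\begin{equation}\label{eq:far}
 \sum_{|y_i|\ge\varepsilon t}p_i(t)\le\tv(\rho(0))+tB+\frac1\varepsilon\,\sup_{s\le t}\sum\nolimits_i(m_i+n_i)(s).
\end{equation}
Since $\tv(\rho)\le1+2\sum_ip_i$, estimate~\eqref{eq:key} follows from~\eqref{eq:mtot}, \eqref{eq:near} and~\eqref{eq:far}.
\end{proof}

\subsection{BV bound and continuity in time for the system}

\begin{proposition}\label{prop:bv}
Let $\bu_o\in\DD_\lambda\cap\BV$ and, if $K\ge2$, let $h\le\bar x$. For all $s,t\in[0,T]$ and $R>0$,
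\begin{align}
 \tv(\bu_h(t))&\le C\,\bigl(1+\tv(\bu_o)\bigr),\label{eq:bv}\\
 \|\bu_h(t)-\bu_h(s)\|_{\Lp1([-R,R])}&\le C\,\bigl(1+R+\tv(\bu_o)\bigr)\,|t-s|.\label{eq:time}
\end{align}
\end{proposition}

\begin{proof}
Let $B(t)=1+\sup_{s\le t}\tv(\bu_h(s))$, which is finite by Lemma~\ref{lem:pos}. By \textbf{(G)}, the total variation of the source terms is at most $CB$. We claim that on each lane
\begin{equation}\label{eq:urho}
 \tv(u(t))\le\tv(\rho(t))+C\bigl(B(0)+t\,B(t)\bigr).
\end{equation}
This is trivial if $K=1$, so let $K\ge2$ and set $\delta_i=|\theta_i-\theta_{i-1}|$. Note that $|u_i-u_{i-1}|\le|\rho_i-\rho_{i-1}|+\delta_i$. On a lane in $\M_\ell$, \eqref{eq:theta} gives
\begin{equation}\label{eq:delta}
 \dot\delta_i\le\beta_{i-1}\,\delta_{i-1}-\beta_i\,\delta_i+|H_i-H_{i-1}|.
\end{equation}
By Lemma~\ref{lem:vac}, $\tv(\theta(0))\le CB(0)$ and $\tv(H)\le CB$. Summing over $i$ proves~\eqref{eq:urho}.

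On a new lane, let $I$ be the last index with $x_I\le2\bar x$. By Lemma~\ref{lem:vac}, for $i\le I$ the scheme reads $\dot u_i=V_j(u_{i-1}-u_i)/h+G_i$, whence
\[
 \frac d{dt}\sum_{i\le I}|u_i-u_{i-1}|+\frac{V_j}h\,|u_I-u_{I-1}|\le CB.
\]
Both $\sum_{i\le I}|u_i-u_{i-1}|(t)$ and $\int_0^t|\dot u_I|$ are therefore at most $C(B(0)+tB(t))$. For $i\ge I$ we have $\rho_i\ge c$. Thus~\eqref{eq:delta} holds for $i>I+1$, while
\[
 \dot\delta_{I+1}\le-\beta_{I+1}\,\delta_{I+1}+|H_{I+1}|+|\dot\theta_I|,\qquad|\dot\theta_I|\le C\,|\dot u_I|.
\]
Summing over $i>I$ completes the proof of~\eqref{eq:urho}.

By~\eqref{eq:urho} and Proposition~\ref{prop:key}, for $t\le\min\{\tau_0,T\}$,
\[
 B(t)\le C\,\varepsilon^{1/6}B(t)+\frac C\varepsilon\,\bigl(B(0)+t\,B(t)\bigr).
\]
Choose $\varepsilon$ with $C\varepsilon^{1/6}\le1/4$, and then $\tau\le\min\{\tau_0,T\}$ with $C\tau/\varepsilon\le1/4$. We obtain $B(\tau)\le2CB(0)/\varepsilon$. The bounds of Lemma~\ref{lem:vac} hold on the whole of $[0,T]$, so the argument can be restarted at $\tau,2\tau,\dots$ with the same constants. This gives~\eqref{eq:bv}.

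Finally, $h|\dot u_i|\le C(|u_i-u_{i-1}|+|u_{i+1}-u_i|+h)$ for $i\ne-1,0$, and $h|\dot u_i|\le C$ for $i=-1,0$. Hence~\eqref{eq:time} follows from~\eqref{eq:bv}.
\end{proof}

\subsection{Discrete entropy inequality and convergence}

\begin{theorem}\label{thm:ex}
Assume \textbf{(V)}, \textbf{(G)} and, if $K\ge2$, \textbf{(N)}. Let $\bu_o\in\DD_\lambda\cap\BV$ and $T>0$. As $h\to0$, the approximations $\bu_h$ converge in $\Ck0([0,T];\Lloc)$ to a weak entropy solution $\bu$ to~\eqref{eq:model}, and
\begin{equation}\label{eq:bvlim}
 \tv(\bu(t);\R)\le C\,\bigl(1+\tv(\bu_o;\R)\bigr)\qquad\text{for every }t\in[0,T],
\end{equation}
with $C$ depending only on the model, $T$ and $\lambda$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bv} and the theorems of Helly and Ascoli, a subsequence converges in $\Ck0([0,T];\Lloc)$ and a.e.~to a map $\bu$ satisfying~\eqref{eq:bvlim} and~\eqref{eq:time}. In particular $\bu$ has locally bounded variation in $(t,x)$, and so it has strong traces at $x=0\pm$. For $i\ne-1$, the flux $F_{i+1/2}\,\theta_i$ differs from $u_i\,v_j(x_i,\rho_i)$ by at most $C|u_{i+1}-u_i|$. The difference is thus $O(h)$ in $\Lp1$, and $\bu$ is a distributional solution.

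Fix a lane, and regard $F_{i+1/2}$ as a function of the sequence $\rho$. Let $(c_i)$ be a time independent sequence in $[0,1]$ and $Q_{i+1/2}=F_{i+1/2}(\rho\vee c)-F_{i+1/2}(\rho\wedge c)$. Since the numerical flux is monotone,
\begin{align*}
 Q_{i+1/2}&\le\sgn(\rho_i-c_i)\bigl(F_{i+1/2}(\rho)-F_{i+1/2}(c)\bigr),\\
 Q_{i-1/2}&\ge\sgn(\rho_i-c_i)\bigl(F_{i-1/2}(\rho)-F_{i-1/2}(c)\bigr).
\end{align*}
Therefore, for each $i$ such that $F_{i+1/2}(c)=F_{i-1/2}(c)$,
\begin{equation}\label{eq:die}
 \frac d{dt}|\rho_i-c_i|+\frac{Q_{i+1/2}-Q_{i-1/2}}h\le\sgn(\rho_i-c_i)\,g_i.
\end{equation}
For a constant $c$ this applies to all $i\ne-1,0$. In the limit it gives point~2 of Definition~\ref{def:sol} when $\{\rho=c\}$ is negligible, hence for all but countably many $c$. The remaining $c\in\,]0,1[$ are obtained by approximating from both sides and averaging. For $c=0,1$ one averages a one-sided limit with the equation itself.

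For point~3 we use the adapted entropy of~\cite{BKT}. Let $A=\min\{\max f_\ell,\max f_r\}$, and choose $c_\ell\ge\rho_\ell^*$ and $c_r\le\rho_r^*$ with $f_\ell(c_\ell)=f_r(c_r)=A$. Let $c=c_\ell$ for $x<0$ and $c=c_r$ for $x>0$. Then all $F_{i+1/2}(c)$ equal $A$, and~\eqref{eq:die} gives
\[
 \partial_t|\rho-c|+\partial_x\bigl[\sgn(\rho-c)\,(f(x,\rho)-A)\bigr]\le\Gamma\qquad\text{on }]0,T[\,\times\R.
\]
So the expression in brackets cannot jump upwards at $x=0$. By point~1, $f_\ell(\rho^-)=f_r(\rho^+)=:F$, and clearly $F\le\min\{D_\ell(\rho^-),S_r(\rho^+)\}\le A$. If the first inequality were strict, we would have $\rho^->\rho_\ell^*$, $\rho^+<\rho_r^*$ and $F<A$. Then $\rho^->c_\ell$ and $\rho^+<c_r$, and the jump would be $2(A-F)>0$. This proves~\eqref{eq:interface}.

The whole family converges because the limit is unique, by Theorem~\ref{thm:stab} below.
\end{proof}

\begin{corollary}\label{cor:scalar}
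Let $f_\ell,f_r\in\Ck2([0,1])$ vanish at $0$ and $1$, with $f_\ell'',f_r''<0$. There is $C=C(f_\ell,f_r)$ such that the entropy solution to $\partial_t\rho+\partial_xf(x,\rho)=0$ with any datum $\rho_o\in\BV(\R;[0,1])$ satisfies
\[
 \sup_{t\ge0}\,\tv(\rho(t);\R)\le C\,\bigl(1+\tv(\rho_o;\R)\bigr).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:ex}, with $M=K=T=1$ and $G=0$, to the solution $(s,x)\mapsto\rho(ts,tx)$.
\end{proof}

\begin{remark}\label{rem:blow}
Building on the example of~\cite{ADGV}, it is asserted in~\cite{G15} that for the fluxes $u^2$ on $x<0$ and $(u-1)^2-1$ on $x>0$ a $\BV$ datum can produce infinite total variation at certain times; see the statement in~\cite[\S~2]{G16}. This assertion is incompatible with Corollary~\ref{cor:scalar}. Indeed, for large $\Phi$ the solution takes values in the intervals $\{f_d\le\Phi\}=[u_d-w_d,u_d]$. The change of variables $\rho=(u_d-u)/w_d$, $x\mapsto w_d\,x$ then leads to our problem with fluxes $w_d^2\,\rho(1-\rho)$. We do not analyse those constructions here, and we make no claim about fluxes that are not uniformly convex.

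In view of this conflict we indicate a cross-check by characteristics, which is not used in any proof. Let $f_d=V_d\,\rho(1-\rho)$, where by symmetry $V_\ell>V_r$. A backward characteristic from $(t,x)$, $x>0$, with speed $a>x/t$ meets the interface at time $\tau=t-x/a$. It continues to $t=0$ with the speed $b>0$ given by $b^2=V_\ell(V_\ell-V_r)+a^2V_\ell/V_r$. Characteristics do not cross, so $\tau b$ is non increasing in $x$. Where $\partial_xa>0$, this yields
\[
 \partial_xa\,\Bigl(\frac{\tau\,a^2}{V_\ell V_r}+\frac xa\Bigr)\le1,
\]
an inequality of the type derived in~\cite{AC,AT}. Either $x/a\ge t/2$ or $\tau\ge t/2$. Minimising over $a$ in the second case gives $\partial_xa\le C(t^{-1}+t^{-1/3}x^{-2/3})$, which is integrable at $x=0$.
\end{remark}

\subsection{\texorpdfstring{$\Lp1$}{L1}-stability and uniqueness}\label{sec:stab}

We first recall two tools, with their short proofs. The first is the Kato inequality across the interface, see~\cite{AKR,BKT}.

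\begin{lemma}\label{lem:kato}
Let $\rho,\tilde\rho$ be entropy solutions on the same lane, with sources $g,\tilde g$. Then, on $]0,T[\,\times\R$,
\begin{equation}\label{eq:kato}
 \partial_t(\rho-\tilde\rho)^++\partial_x\bigl[\mathbf 1_{\rho>\tilde\rho}\,(f(x,\rho)-f(x,\tilde\rho))\bigr]\le\mathbf 1_{\rho\ge\tilde\rho}\,(g-\tilde g)^+.
\end{equation}
In particular, if $\rho(0)\le\tilde\rho(0)$, and $g\le\tilde g$ on $\{\rho\ge\tilde\rho\}$, then $\rho\le\tilde\rho$.
\end{lemma}

\begin{proof}
For $x\ne0$, \eqref{eq:kato} follows from the doubling of variables~\cite{Kr}. Let $F,\tilde F$ be the interface fluxes~\eqref{eq:interface}. The jump at $x=0$ of the expression in brackets is $(\mathbf 1_{\rho^+>\tilde\rho^+}-\mathbf 1_{\rho^->\tilde\rho^-})(F-\tilde F)$. It is non positive, because $\min\{D_\ell(\rho^-),S_r(\rho^+)\}$ is non decreasing in $\rho^-$ and non increasing in $\rho^+$. The last assertion follows by integrating over cones of slope $V$.
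\end{proof}

The second tool is the Lagrangian change of variables, see~\cite{Pa08,Wa}.

\begin{lemma}\label{lem:flow}
Let $\sigma\in\Lp\infty\cap\Ck0([0,T];\Lloc)$ and $0\le v\le V$ satisfy $\sigma\ge c>0$ and $\partial_t\sigma+\partial_x(\sigma v)=e\in\Lp\infty$. There is a map $X(s;t,x)$ on $[0,T]^2\times\R$, increasing in $x$, with Lipschitz constant depending only on $T,V,c,\|\sigma\|_{\Lp\infty},\|e\|_{\Lp\infty}$, such that
\[
 |X(s;t,x)-x|\le V|t-s|,\qquad(\partial_t+v\,\partial_x)X(s;\cdot,\cdot)=0\ \text{ a.e., for every }s.
\]
Let $z\in\Lp\infty\cap\Ck0([0,T];\Lloc)$ solve $\partial_tz+\partial_x(vz)=k\in\Lp\infty$, and let $I_t=[a+Vt,b-Vt]$. Then
\begin{equation}\label{eq:dual}
 \|z(t)\|_{\Lp1(I_t)}\le\|z(0)\|_{\Lp1(I_0)}+\int_0^t\|k(s)\|_{\Lp1(I_s)}\,ds.
\end{equation}
If $k\ge0$ and $z(0)\ge c_0>0$, then $z\ge c_0/\mathrm{Lip}(X)$.
\end{lemma}

\begin{proof}
Extend $\sigma$ constantly in time outside $[0,T]$, with $v=e=0$ there, and mollify in $(t,x)$. The smooth fields $v_\varepsilon=(\sigma v)_\varepsilon/\sigma_\varepsilon$ take values in $[0,V]$ and converge a.e.~to $v$. Let $s\mapsto X_\varepsilon(s;t,x)$ be the trajectory of $v_\varepsilon$ through $(t,x)$. Along it,
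\[
 \frac d{ds}\log(\sigma_\varepsilon\,\partial_xX_\varepsilon)=\frac{e_\varepsilon}{\sigma_\varepsilon},
\]
so $\partial_xX_\varepsilon$ is uniformly bounded above and away from $0$. Also $\partial_tX_\varepsilon=-v_\varepsilon\,\partial_xX_\varepsilon$ and $|\partial_sX_\varepsilon|\le V$. A subsequence converges locally uniformly, with weak-$*$ convergent derivatives, and the limit $X$ has the stated properties.

For $\psi\in\Ck1_c(\R)$, test the equation for $z$ with the Lipschitz function $(s,x)\mapsto\psi(X(t;s,x))$:
\[
 \int z(t)\,\psi\,dx=\int z(0,x)\,\psi(X(t;0,x))\,dx+\int_0^t\!\!\int k(s,x)\,\psi(X(t;s,x))\,dx\,ds.
\]
Taking $|\psi|\le1$ supported in $I_t$ gives~\eqref{eq:dual}. Taking $\psi\ge0$ gives the lower bound.
\end{proof}

Next we show that the constraints~\eqref{eq:D} persist for every solution, whatever its regularity.

\begin{lemma}\label{lem:inv}
There is $\lambda_T$, depending only on the model, $T$ and $\lambda$, such that every weak entropy solution with datum in $\DD_\lambda$ belongs to $\DD_{\lambda_T}$ for all $t\in[0,T]$.
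\end{lemma}

\begin{proof}
Only $K\ge2$ needs a proof. Let $j\in\M_\ell$ and let $\varphi$ be as in the proof of Lemma~\ref{lem:vac}. Define $c_d(t)<\rho_d^*$ by $f_d(c_d)=\varphi$. The function equal to $c_\ell(t)$ for $x<0$ and to $c_r(t)$ for $x>0$ is an entropy solution with source $-L\varphi/f_d'(c_d)\le-Lc_d$. Since $g_j\ge-L\rho_j$, Lemma~\ref{lem:kato} gives $\rho_j\ge c$. For $\alpha\in\PP_j$, Lemma~\ref{lem:flow} with $\sigma=\rho_j$ and $z=e^{Lt}u_j^\alpha$ gives $u_j^\alpha\ge c$. Consequently~\eqref{eq:feed} holds.

Let now $j$ be new and $\mu=\max\{\lambda,\Gamma/V_j\}$. Let $y$ solve
\[
 \dot y=-\frac{V_j\,\mu\,y}{1-\mu y},\qquad y(0)=\frac{\rho_f}{2\mu},
\]
so that $y\ge c$ on $[0,T]$. The function equal to $\mu x^+$ for $x<y(t)$ and to $1$ for $x>y(t)$ is an entropy solution with source $\mu V_j\mathbf 1_{0<x<y(t)}$, and it dominates $\rho_j$ by Lemma~\ref{lem:kato}. Hence, for some small $\bar x>0$, we have $\rho_j\le\mu x^+\le\rho_f$ on $x<\bar x$, and the right hand sides in~\eqref{eq:feed} exceed $\gamma/2$ on $]0,\bar x[\,\subset\,]0,x_f[$.

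For small $\delta>0$, the function $\underline\rho=\delta e^{-Lt}\min\{x^+,\bar x\}$ is an entropy solution with source at most $-L\underline\rho+\frac\gamma2\mathbf 1_{0<x<\bar x}$. By Lemma~\ref{lem:kato}, $\rho_j\ge\underline\rho$. Set
\begin{equation}\label{eq:chi}
 \chi(x)=(1-x^+/\bar x)^+.
\end{equation}
Since $v_j=V_j$ where $\chi>0$, the function $\sigma=\rho_j+\chi\ge c$ solves
\begin{equation}\label{eq:sigma}
 \partial_t\sigma+\partial_x(\sigma\,v_j)=g_j+V_j\,\chi'.
\end{equation}
Let $\alpha\in\PP_j$. Lemma~\ref{lem:flow} applies to $z=e^{Lt}u_j^\alpha+\delta\chi$, with $k\ge0$ if $\delta$ is small, and gives $u_j^\alpha\ge c$ for $x\ge\bar x$. For $x<\bar x$ we have $\partial_tu_j^\alpha+V_j\,\partial_xu_j^\alpha\ge\frac\gamma2\mathbf 1_{x>0}$, whence $u_j^\alpha\ge c\,x^+$.
\end{proof}

\begin{theorem}\label{thm:stab}
Assume \textbf{(V)}, \textbf{(G)} and, if $K\ge2$, \textbf{(N)}. Let $\bu,\tilde\bu$ be weak entropy solutions with data in $\DD_\lambda$, and suppose that $\tv(\bu(t))\le B$ on $[0,T]$. There is $C$, depending only on the model, $T$, $\lambda$ and $B$, such that for $-\infty\le a<b\le+\infty$ and $t\in[0,T]$
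\begin{equation}\label{eq:stab}
 \|\bu(t)-\tilde\bu(t)\|_{\Lp1([a+Vt,\,b-Vt])}\le C\,\|\bu_o-\tilde\bu_o\|_{\Lp1([a,b])}.
\end{equation}
In particular, for $\bu_o\in\DD_\lambda\cap\BV$ problem~\eqref{eq:model} has exactly one weak entropy solution.
\end{theorem}

No bound on the variation of $\tilde\bu$ is required. The difficulty is that a perturbation of the density displaces the jumps of the composition. We control this effect by a weight in the Kato inequality, in the spirit of~\cite{BLY}, using the fact that density waves never travel faster than the vehicles.

\begin{proof}
It suffices to consider finite $a,b$. In this proof $C$ may depend on $B$, but not on $a$, $b$ or on the parameter $\varepsilon$ below. With $I_t$ as in Lemma~\ref{lem:flow}, set
\[
 d(t)=\|\bu(t)-\tilde\bu(t)\|_{\Lp1(I_t)},\qquad\Theta(t)=d(0)+\int_0^td(s)\,ds.
\]
By Gronwall's lemma it is enough to show that $d\le C\,\Theta$.

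Fix a lane, drop its index, and write $v=v_j(x,\rho)$, $\tilde v=v_j(x,\tilde\rho)$, and so on. Let $\eta=|\rho-\tilde\rho|$. Since the speed is non increasing in the density,
\[
 q:=\sgn(\rho-\tilde\rho)\,(\rho\,v-\tilde\rho\,\tilde v)=v\,\eta-\tilde\rho\,|v-\tilde v|.
\]
Moreover $|q|\le V\eta$, and Lemma~\ref{lem:kato} gives
\begin{equation}\label{eq:eta}
 \partial_t\eta+\partial_xq\le L\,|\bu-\tilde\bu|.
\end{equation}
If $K=1$, integrating~\eqref{eq:eta} over the cone concludes the proof. Let $K\ge2$.

\smallskip
\emph{Step 1: a Lipschitz approximation of the composition.} On a new lane let $\chi$ be as in~\eqref{eq:chi}; otherwise let $\chi=0$. By Lemma~\ref{lem:inv} and its proof, $\sigma=\rho+\chi$ and $\tilde\sigma=\tilde\rho+\chi$ are at least $c$, and $\chi\,(v-\tilde v)=0$. They solve continuity equations with velocities $v,\tilde v$ and bounded right hand sides $e,\tilde e$, see~\eqref{eq:sigma}. Set
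\[
 \theta=u/\sigma,\qquad H=(G-e\,\theta)/\sigma,
\]
and define $\tilde\theta,\tilde H$ likewise. Then $\tv(\theta(0))+\tv(H(t))\le C$ and $|H-\tilde H|\le C|\bu-\tilde\bu|$.

Let $\theta_o^\varepsilon$ and $H^\varepsilon$ be mollifications in $x$ of $\theta(0)$ and $H$. Let $w_o(x)$ and $w(t,x)$ be their total variations on $]-\infty,x]$. With the map $X$ associated to $(\sigma,v)$ by Lemma~\ref{lem:flow}, define
\begin{align*}
 \theta^\varepsilon(t,x)&=\theta_o^\varepsilon(X(0;t,x))+\int_0^tH^\varepsilon(s,X(s;t,x))\,ds,\\
 W(t,x)&=1+w_o(X(0;t,x))+\int_0^tw(s,X(s;t,x))\,ds.
\end{align*}
These functions are bounded and Lipschitz. Since $X$ is increasing in $x$, we have almost everywhere
\[
 (\partial_t+v\,\partial_x)\theta^\varepsilon=H^\varepsilon,\qquad(\partial_t+v\,\partial_x)W=w\le C,\qquad|\partial_x\theta^\varepsilon|\le\partial_xW,\qquad1\le W\le C.
\]

\emph{Step 2: the interaction estimate.} Multiply~\eqref{eq:eta} by $W$ and integrate over the cone. Since
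\[
 \eta\,\partial_tW+q\,\partial_xW=\eta\,w-\tilde\rho\,|v-\tilde v|\,\partial_xW,
\]
we obtain
\begin{equation}\label{eq:inter}
 \|\rho(t)-\tilde\rho(t)\|_{\Lp1(I_t)}+\int_0^t\!\!\int_{I_s}\tilde\rho\,|v-\tilde v|\,|\partial_x\theta^\varepsilon|\,dx\,ds\le C\,\Theta(t).
\end{equation}

\emph{Step 3: the populations.} Let $z=\tilde u-\tilde\sigma\,\theta^\varepsilon$. Using $\tilde G=\tilde\sigma\tilde H+\tilde e\,\tilde\theta$, we compute
\[
 \partial_tz+\partial_x(\tilde v\,z)=\frac{\tilde e}{\tilde\sigma}\,z+\tilde\sigma\,(\tilde H-H^\varepsilon)-\tilde\rho\,(\tilde v-v)\,\partial_x\theta^\varepsilon.
\]
Apply~\eqref{eq:dual}, for the pair $(\tilde\sigma,\tilde v)$, to each component. By~\eqref{eq:inter} and Gronwall's lemma,
\[
 \|z(t)\|_{\Lp1(I_t)}\le C\,\Theta(t)+o(1)\qquad\text{as }\varepsilon\to0.
\]
The function $\theta^\varepsilon$ does not depend on $\tilde\bu$. The same estimate with $\tilde\bu=\bu$ therefore shows that $\theta^\varepsilon(t)\to\theta(t)$ in $\Lp1(I_t)$. Finally,
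\[
 \tilde u-u=z+\tilde\sigma\,(\theta^\varepsilon-\theta)+(\tilde\rho-\rho)\,\theta.
\]
Letting $\varepsilon\to0$, using~\eqref{eq:inter} again and summing over the lanes, we get $d\le C\,\Theta$.
\end{proof}

\begin{remark}\label{rem:loc}
These arguments are local. Suppose that $\tilde\bu$ is defined, and its datum satisfies~\eqref{eq:D}, only for $x\in[a-4VT,b+4VT]$, where $a<0<b$ if there are new lanes. Then Lemma~\ref{lem:inv} holds on $[a,b]$ and~\eqref{eq:stab} remains true, with constants that may also depend on $a,b$. Indeed, Lemma~\ref{lem:kato} is only used on cones of slope $V$. Lemma~\ref{lem:flow} can be applied to the density $\phi\sigma+1-\phi$ with flux $\phi\sigma v$, where $\phi(x)\in[0,1]$ is a smooth cut-off. Their right hand side $\phi e+\phi'\sigma v$ is bounded, and their velocity equals $v$ where $\phi=1$.
\end{remark}

\section{Networks and examples}\label{sec:net}

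\subsection{General networks}

Consider a finite directed graph, possibly with cycles. Its edges are bounded intervals or half-lines, and each finite endpoint is a node. Each edge carries finitely many lanes, with their speed laws and a source term satisfying \textbf{(G)}. At each node some incoming lanes are matched one-to-one with outgoing lanes; the other incoming lanes end and the other outgoing lanes are new. Near a node this is problem~\eqref{eq:model}, with the incoming edges placed on $x<0$, the outgoing ones on $x>0$, and no exchange between different edges. Weak entropy solutions are defined locally by Definition~\ref{def:sol}.

We assume \textbf{(V)} at each node. If $K\ge2$ we also assume \textbf{(N)}, with equal sets $\PP_j$ for matched lanes. The class $\DD_\lambda$ is defined on each edge by~\eqref{eq:D}, the second line applying to the lanes that begin at its initial node $x=0$. For $K=1$ all data are allowed. Two fluxes that coincide on an interval $[\rho_1,1]$ with $\rho_1<\rho^*$ satisfy \textbf{(V)(b)}. So a new lane can switch to a uniformly concave flux after an arbitrarily short entrance section.

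\begin{theorem}\label{thm:net}
On such a network, every datum $\bu_o\in\DD_\lambda\cap\BV$ gives rise to a unique weak entropy solution $\bu$, defined for all $t\ge0$. For every $T$, its total variation is bounded on $[0,T]$. Moreover, any weak entropy solution $\tilde\bu$ with datum in $\DD_\lambda$ satisfies
\[
 \|\bu(t)-\tilde\bu(t)\|_{\Lp1}\le C\,\|\bu_o-\tilde\bu_o\|_{\Lp1}\qquad\text{for }t\in[0,T],
\]
with $C$ depending only on the model, $T$, $\lambda$ and $\tv(\bu_o)$.
\end{theorem}

\begin{proof}
Let $6R$ be a lower bound for the lengths of the edges, and let $\tau=R/(20V)$. Cover the network by the following charts: the $3R$-neighbourhoods of the nodes, and the edges with the $R$-neighbourhoods of the nodes removed. Extending the datum and the source constantly in $x$, each chart gives a problem~\eqref{eq:model} to which Theorem~\ref{thm:ex} applies.

By Theorem~\ref{thm:stab} and Remark~\ref{rem:loc}, for $t\le\tau$ the solutions of a node chart and of an adjacent edge chart agree at distances between $5R/4$ and $11R/4$ from the node. They define a solution on the network. The charts still cover the network after being shrunk by $R/4$, so summing the local estimates~\eqref{eq:stab} gives stability and uniqueness on $[0,\tau]$. At time $\tau$ the variation of $\bu$ is controlled by~\eqref{eq:bvlim}, and by Lemma~\ref{lem:inv} both solutions lie in a class $\DD_{\lambda'}$, with $\lambda'$ determined by $\lambda$. Since $\tau$ does not depend on the data, we can iterate.
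\end{proof}

\subsection{1-to-2 junction: an exit lane}

Take three lanes, all active on both sides, with $v_{d,j}=V_{d,j}(1-\rho)$ and arbitrary $V_{d,j}>0$. Lane~3 leaves the main road at $x=0$, so in~\eqref{eq:source} all rates to and from lane~3 vanish for $x>0$. Population~1 wishes to stay on the main road and population~2 to leave it: $b^1_{32}$, $b^2_{12}$ and $b^2_{23}$ are positive on some interval upstream of the node. This is the kind of junction left open in~\cite[\S~3]{GR}. There is no new lane, so Theorems~\ref{thm:ex} and~\ref{thm:stab} apply to all $\BV$ data whose total densities are bounded away from $0$.

\subsection{\texorpdfstring{$n$-to-$m$}{n-to-m} junction: prescribed destinations}

In the previous example a driver may miss the exit. Destinations can also be enforced exactly. Let the entry lanes $k=1,\dots,n$ occupy $]-\infty,1[$, and let the exit lanes $n+\alpha$, $\alpha=1,\dots,m$, occupy $]0,+\infty[$. Each lane has a single speed law, with a free-flow regime on the exits. Take $K=m$. In~\eqref{eq:source}, let $b^\alpha_{k,n+\alpha}$ be a positive constant on $]0,1[$ and zero elsewhere, and let all other coefficients vanish.

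Suppose that each population $\alpha$ has initial density bounded away from $0$ on some entry lane $k$. Putting $\alpha$ in $\PP_k$ and setting $\PP_{n+\alpha}=\{\alpha\}$, condition \textbf{(N)} holds. By Theorem~\ref{thm:net}, the junction is well posed in $\DD_\lambda\cap\BV$ for all $n$ and $m$, with Lipschitz dependence on both the densities and the turning fractions. No vehicle ever enters a wrong exit, since $G^\beta_{n+\alpha}=0$ for $\beta\ne\alpha$.

\subsection{Loss of uniqueness below BV}

By~\eqref{eq:stab}, uniqueness holds for data in $\DD_\lambda$ of locally bounded variation. For $K=1$ it holds for all data, by Lemma~\ref{lem:kato}. With several populations, the regularity assumption cannot be lowered in the H\"older scale, even without nodes and without vacuum.

\begin{proposition}\label{prop:nonuniq}
Let $s\in\,]0,1[$, and consider three lanes with speed $v=1-\rho$ on the whole line. There exist $K$, a source term satisfying \textbf{(G)} and conserving each population, and a periodic datum of class $\Ck{0,s}$ with $\rho_{o,j}\equiv1/2$, such that~\eqref{eq:model} has infinitely many weak entropy solutions on some interval $[0,T]$.
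\end{proposition}

\begin{proof}
Let $\langle x\rangle$ be the distance from $x$ to $\Z$. Assouad's theorem~\cite{As} states that, if $(Y,d)$ is a doubling metric space and $0<s<1$, then $(Y,d^s)$ has a bi-Lipschitz embedding in some Euclidean space. Apply it to the circle and compose with an affine map. We obtain $K$ and a $1$-periodic $\phi:\R\to\Sigma$ with
\[
 |\phi|\equiv1,\qquad c\,\langle x-y\rangle^s\le|\phi(x)-\phi(y)|\le C\,\langle x-y\rangle^s.
\]
For $r_1,r_2\in[1/4,1]$ define $\Psi(r_1\phi(x),r_2\phi(y))=\langle x-y\rangle^s$. This function is Lipschitz, because
\[
 \bigl|\langle x-y\rangle^s-\langle x'-y'\rangle^s\bigr|\le\langle x-x'\rangle^s+\langle y-y'\rangle^s.
\]
Extend it to a Lipschitz map $\Psi:\Sigma^2\to[0,1]$, and set
\[
 G_1=0,\qquad G_3=-G_2=\Psi(u_1,u_2)\,(1-\rho_3)\,u_2,\qquad u_{o,1}=u_{o,2}=u_{o,3}=\phi/2.
\]
Then \textbf{(G)} holds. Let $\delta$ solve
\begin{equation}\label{eq:ode}
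 \ddot\delta=\delta^s\,\bigl(\tfrac12-\dot\delta\bigr)^2,\qquad\delta(0)=\dot\delta(0)=0,
\end{equation}
with $0\le\delta,\dot\delta\le1/4$ on $[0,T]$, and put $r=\frac12-\dot\delta$. Define
\[
 u_1=\tfrac12\,\phi\bigl(x-\tfrac t2\bigr),\qquad u_2=r(t)\,\phi\bigl(x-\tfrac t2-\delta(t)\bigr),
\]
and let $u_3$ solve $\partial_tu_3+r\,\partial_xu_3=\delta^s\,r\,u_2$ with datum $\phi/2$. Then $\Psi(u_1,u_2)=\delta^s$ and $(\rho_1,\rho_2,\rho_3)=(\frac12,r,1-r)$, so that $\bu$ solves~\eqref{eq:model}. The densities are $\Ck1$ functions of $t$ alone, hence $\bu$ is a weak entropy solution.

One solution of~\eqref{eq:ode} is $\delta\equiv0$. Define $P(\delta)\in[0,1/2[$ by
\[
 \int_0^{P(\delta)}\frac{p\,dp}{(1/2-p)^2}=\frac{\delta^{1+s}}{1+s}.
\]
Near $0$, $P(\delta)$ is comparable to $\delta^{(1+s)/2}$, so $1/P$ is integrable. Therefore $\dot\delta=P(\delta)$ has solutions leaving $0$ at any prescribed time. They all solve~\eqref{eq:ode}, and they satisfy the required bounds if $T$ is small.
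\end{proof}

\end{document}
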